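\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\title{Simpson's conjecture in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18N20, 18N30, 18N65, 55P15}
\keywords{homotopy types, operads, pasting diagrams, rewriting,
semistrictification, weak units}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{paragr}[theorem]{}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand\A{\mathbf A}
\newcommand\B{\mathbf B}
\newcommand\HH{\mathbf H}
\newcommand\PP{\mathbf P}
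\newcommand\QQ{\mathbf Q}
\newcommand\Snu{\mathbf{Snu}_4}
\newcommand\Cat[1]{\mathbf{Cat}_{(#1)}}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\op{^{\mathrm{op}}}
\newcommand\inj{\Delta_{\mathrm{inj}}}
\newcommand\fr[1]{\langle #1\rangle}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Seg{Seg}
\DeclareMathOperator\In{In}

\begin{document}

\begin{abstract}
We prove Simpson's weak units conjecture in dimension four: every weak
$4$-category is equivalent to one whose four compositions are strictly
associative and satisfy the interchange laws strictly, only the identities of
objects and of $1$-cells being weak. More precisely, these structures, endowed
with a strict pasting operation for plane diagrams without whiskers, have the
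same homotopy theory as weak $4$-categories. In particular, they model all
homotopy $4$-types. The same method makes the three lowest compositions of any
$(\infty,n)$-category strict. The proof rests on a rectification theorem for
categories internal to the algebras over an operad satisfying a flag condition.
\end{abstract}

\maketitle

\section*{Introduction}

Strict higher categories can be handled by generators and relations. Street's
orientals~\cite{Street}, for instance, are freely generated by polygraphs, and
Ara, Lafont and M\'etayer~\cite{ALM} showed that they arise by iterating a free
construction and can be recognized from the linearized boundaries of their
generators. One would like to know how much of weak higher category theory is
within reach of this kind of strict algebra. Kapranov and Voevodsky~\cite{KV}
claimed that strict $\omega$-categories with weak inverses model all homotopy
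types, but Simpson~\cite{Simpson} showed that they miss the $3$-type of the
$2$-sphere (see also~\cite{Ara}). He traced the failure to the identities, which
feed the Eckmann--Hilton argument, and conjectured that it is enough to weaken
them: $n$-categories with strict associativity, strict interchange and
\emph{weak units} should have the same homotopy theory as weak $n$-categories,
and the corresponding $n$-groupoids should model homotopy $n$-types. He left the
details of the definition open.

Kock~\cite{Kock} proposed a definition and treated dimension $2$. Joyal and
Kock~\cite{JK} then realized all simply connected $3$-types, using plane
diagrams as $2$-cells. In arbitrary dimension, Henry~\cite{Henry} proved a
``regular'' form of the conjecture for groupoids, and Chanavat and
Hadzihasanovic~\cite{CH} obtained an analogue for their diagrammatic
$(\infty,n)$-categories. In these two works only diagrams shaped like a ball are
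composed strictly, which leaves out the horizontal composition of $2$-cells. To
our knowledge, no positive result with all the globular compositions was known
beyond dimension $3$.

\medskip

In this paper, we prove the conjecture in dimension $4$, for categories as well
as for groupoids. Our strict objects, the \emph{pure $4$-categories}, have
strictly associative compositions $\ast_0,\ast_1,\ast_2,\ast_3$ between cells of
equal dimension, satisfying all the interchange laws. Their $2$-cells and
$3$-cells have strict identities. They also have a strict composite for every
plane diagram in which each wire touches a cell. Having weak units is a property
of such an object. Our main result (Theorem~\ref{thm:main}) is an equivalence of
$\infty$-categories
\[
  \Snu[W^{-1}]\simeq\Cat{4,4}
\]
between pure $4$-categories with weak units, localized at their equivalences,
and weak $4$-categories. It restricts to an equivalence between $4$-groupoids
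with weak units and homotopy $4$-types. We also show that, for every $n\geq3$,
the three lowest compositions of an $(\infty,n)$-category can be made strict
simultaneously (Theorem~\ref{thm:infty}).

Let us be precise about the scope. Forgetting the pasting operations, we get that
every weak $4$-category is equivalent to a structure of the kind proposed by
Simpson, obtained by iterated enrichment without units. The equivalence of
homotopy theories is proved for the notion which retains these operations. As
in~\cite{Kock}, a cell is whiskered by a $1$-cell by composing it with a weak
identity; Henry's ``general'' form of the conjecture, in which this whiskering is
a strict operation, is not addressed. Nothing is claimed about the conjecture in
dimension greater than $4$.

\medskip

Here is the idea of the proof. We strictify one composition at a time. The
compositions already treated form an operad $\cO$, and the next one makes our
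object a weak category internal to $\cO$-algebras. We may assume that its algebra
of objects is free. The weak internal category freely generated by some arrows is
then presented by a complex of cubes, each cube being a family of simultaneous
rewritings. We show that this free weak category is strict as soon as $\cO$ is
\emph{flag}, meaning that rewritings which are pairwise compatible can be
performed together in a unique way. This implies that all weak internal
categories can be rectified. The operad of paths is flag, and its rewritings are
plane diagrams. The operad of all plane diagrams fails to be flag, but the
diagrams without whiskers do form a flag operad, and the whiskers can be
recovered from weak units.

Several ingredients have earlier sources. For the trivial operad, the comparison
of Segal objects with the algebras of a theory is due to
Bergner~\cite{BergnerSegal}. The flag condition is modelled on Gromov's link
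condition, which Farley~\cite{Farley} applied to string rewriting and which
Goubault and Mimram~\cite{GM} studied for directed paths. Our use of residuals is
classical in rewriting theory (compare the cube condition of~\cite{Dehornoy}).
Statements saying that a free strict structure is also free in the weak sense are
known as pasting theorems; see~\cite{HORR,Campion,Chanavat}. That units are a
property in the homotopical setting goes back to Lurie~\cite{HA} and
Harpaz~\cite{Harpaz}.

\medskip

Section~\ref{sec:basic} defines the strict and the weak objects to be compared.
Section~\ref{sec:flag} introduces flag operads and proves the rectification
theorem. In Section~\ref{sec:pure}, we show that pure diagrams form a flag operad
and we study their weak units. These results are put together in
Section~\ref{sec:comparison}.

\section{Basic notions on strict and weak higher categories}\label{sec:basic}

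All compositions are written in diagrammatic order. A \emph{semicategory} is a
category without identities. If $\Gamma$ is a graph, we write $\Gamma^+$ for the
free semicategory on $\Gamma$, whose arrows are the nonempty paths.

\subsection{Plane diagrams}

We use a description of Power's pasting schemes~\cite{Power} in terms of words. A
\emph{factor} of a word is a subword made of consecutive letters.

\begin{definition}[plane diagrams]
A \emph{scheme} $d$ consists of a finite set of \emph{wires}, a finite set of
\emph{faces}, two nonempty words of wires $d^-$ and $d^+$ and, for each face
$\alpha$, two nonempty words of wires $\alpha^-$ and $\alpha^+$. Each wire must
occur exactly once in the family formed by $d^-$ and the $\alpha^+$, and exactly
once in the family formed by $d^+$ and the $\alpha^-$. We say that $\alpha$
\emph{consumes} the letters of $\alpha^-$ and \emph{produces} those of
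$\alpha^+$.

To \emph{execute} $\alpha$ on a word $l\alpha^-r$ is to replace this word by
$l\alpha^+r$. A \emph{run} is an enumeration of the faces whose successive
execution transforms $d^-$ into $d^+$.

A \emph{plane diagram} over a graph $\Gamma$ is an isomorphism class of schemes
admitting a run, with wires labelled by edges of $\Gamma$ in such a way that
$d^-$ is a path and that $\alpha^-$ and $\alpha^+$ are parallel paths for every
$\alpha$. The pairs of parallel paths defined by $(\alpha^-,\alpha^+)$ and
$(d^-,d^+)$ are the \emph{types} of $\alpha$ and $d$. A wire occurring in both
$d^-$ and $d^+$ is a \emph{whisker}. A diagram is \emph{pure} if it has no
whisker, that is, if each wire is consumed or produced by some face.
\end{definition}

\begin{paragr}
By induction along a run, an automorphism of a plane diagram fixes all the faces
and wires. We may thus speak of the faces and wires of an isomorphism class. We
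endow the faces with the order generated by setting $\alpha<\beta$ when $\alpha$
produces a wire consumed by~$\beta$. For two wires, we write $x\prec y$ if $x$ is
consumed by a face $\alpha$ and $y$ is produced by a face $\beta\geq\alpha$. This
relation is transitive.
\end{paragr}

\begin{lemma}\label{lem:runs}
Let $d$ be a plane diagram.
\begin{enumerate}
\item The runs of $d$ are the linear extensions of the order on faces. Any two of
them are related by exchanges of consecutive faces acting on disjoint factors.
\item If $D$ is a down-set of faces, the word $w_D$ obtained from $d^-$ by
executing the faces of $D$ depends only on $D$. If $y$ is a letter of $w_D$ and
$x\prec y$, then $x$ is consumed by a face of~$D$.
\item Let $x$ be a letter of both $w_D$ and $w_{D'}$. Either $x$ is the last
letter of both words, or it has a right neighbour in both, and these neighbours
are equal or comparable for $\prec$. The same holds on the left.
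\end{enumerate}
\end{lemma}

\begin{proof}
Every run is a linear extension. If $\alpha,\beta$ are incomparable consecutive
faces of a run, then $\alpha^+$ and $\beta^-$ are disjoint nonempty factors of
the intermediate word, so that exchanging $\alpha$ and $\beta$ gives a run. Any
two linear extensions are related by such exchanges, whence~(a).

If two linear extensions begin with $D$, the exchanges can be made within $D$ and
within its complement, so that $w_D$ is well defined. Its letters are the wires
which belong to $d^-$ or are produced in $D$, and which are not consumed in $D$.
This gives~(b).

In~(c), the wire $x$ is a letter of $w_{D\cap D'}$, and we pass from this word to
$w_D$ or $w_{D'}$ by executing faces which do not consume $x$. Since the words
$\alpha^\pm$ are nonempty, such an execution does not affect the existence of a
right neighbour $y$ of $x$. If it changes $y$, it replaces it by the first letter
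of $\alpha^+$, where $\alpha$ is the face consuming $y$, and this letter depends
only on $y$. The two neighbours thus belong to one sequence, which is increasing
for $\prec$.
\end{proof}

\begin{paragr}\label{par:PQ}
A pure diagram can be \emph{substituted} for a face of the same type in another
pure diagram, by identifying its boundary wires with those of the face. The
result is a pure diagram: a run is obtained by inserting a run of the first
diagram into a run of the second. Pure diagrams over $\Gamma$ thus form a
coloured operad $\cP_\Gamma$, whose colours are the pairs $(f,g)$ of parallel
arrows of $\Gamma^+$. We write $\PP_\Gamma$ for its category of algebras in sets.

Let $\QQ_\Gamma$ be the category of semicategories enriched in categories whose
objects and $1$-cells form $\Gamma^+$, with the morphisms which are the identity
on $\Gamma^+$. In an object of $\QQ_\Gamma$, a plane diagram with faces labelled
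by $2$-cells can be composed along a run. By Lemma~\ref{lem:runs}(a) and the
interchange law, the result is independent of the run. We get a forgetful functor
\[
  \QQ_\Gamma\to\PP_\Gamma.
\]
\end{paragr}

\begin{examples}\label{ex:diagrams}\
\begin{itemize}
\item The vertical composition $\ast_1$ and the horizontal composition $\ast_0$
are pure diagrams with two faces. Their associativity and their interchange law
are equalities in $\cP_\Gamma$.
\item Let $g=lfr$, where the paths $l$ and $r$ may be empty. Gluing a face of
type $(f,f)$ to the source of a face of type $(g,h)$, or to the target of a face
of type $(h,g)$, gives a pure diagram. If $A$ is an algebra, each $e$ in $A(f,f)$
thus acts on $A(g,h)$ and on $A(h,g)$. We call these maps the \emph{attachments}
of $e$.
\item For a set $O$, let $\Gamma_O$ be the graph with vertices $0$ and $1$ and an
edge from $0$ to $1$ for each element of $O$. Then $\QQ_{\Gamma_O}$ and
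$\PP_{\Gamma_O}$ consist respectively of the categories and of the semicategories
with set of objects $O$.
\end{itemize}
\end{examples}

\subsection{Strict \texorpdfstring{$4$}{4}-categories with weak units}

\begin{definition}[pure $4$-categories]
Let $\mathbf V$ be a category with finite products. A \emph{pure $2$-category with
values in $\mathbf V$} consists of a semicategory $K$, an object $C(f,g)$ of
$\mathbf V$ for each pair of parallel arrows of $K$ and, for each pure diagram $d$
over the underlying graph of $K$, a morphism
\[
  \prod_\alpha C(\alpha^-,\alpha^+)\to C(d^-,d^+),
\]
where each path stands for its composite in $K$. These morphisms must satisfy the
axioms of an operad action, and must not change when a wire labelled $fg$ is
replaced by two adjacent wires labelled $f$ and $g$. Morphisms preserve all the
structure strictly.

When $\mathbf V$ is the category of strict $2$-categories, we speak of a
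\emph{pure $4$-category}. Its objects and $1$-cells are those of $K$, and its
$(k+2)$-cells are the $k$-cells of the $C(f,g)$.
\end{definition}

\begin{paragr}
These structures can be pulled back along morphisms of semicategories. For
$K=\Gamma^+$, splitting all wires into edges shows that they are just the
$\cP_\Gamma$-algebras in $\mathbf V$.

Every strict $4$-category defines a pure one. Conversely, a pure $4$-category has
all the compositions of a strict $4$-category between cells of equal dimension,
and they satisfy the laws of associativity and interchange. The identities of
objects and of $1$-cells are missing.
\end{paragr}

\begin{definition}[weak units]\label{def:units}
Let $C$ be a pure $4$-category.
\begin{itemize}
\item A \emph{weak identity of a $1$-cell} $f$ is an object $e$ of $C(f,f)$ such
that $e\ast_1e$ is equivalent to $e$ and all the attachments of $e$ are
biequivalences. Two parallel $1$-cells are \emph{equivalent} if there are
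$2$-cells between them in both directions whose two composites are weak
identities.
\item Suppose that every $1$-cell has a weak identity. A \emph{weak identity of
an object} $x$ is a $1$-cell $i:x\to x$ such that $ii$ is equivalent to $i$ and
the following condition holds, together with its mirror image: every $1$-cell with
source $x$ is equivalent to one of the form $if$ and, for a weak identity $e$ of
$i$, the $2$-functors $e\ast_0-:C(f,g)\to C(if,ig)$ are biequivalences. Two
objects are \emph{equivalent} if there are $1$-cells between them in both
directions whose two composites are weak identities.
\end{itemize}
We say that $C$ \emph{has weak units} if all its $1$-cells and objects have weak
identities. We write $\Snu$ for the category of pure $4$-categories with weak
units and of morphisms preserving weak identities. Such a morphism is an
\emph{equivalence} if it is surjective up to equivalence on objects and on the
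$1$-cells between any two objects, and is a biequivalence on each $C(f,g)$. We
write $W$ for the class of equivalences.
\end{definition}

\begin{paragr}\label{par:unique_units}
If $e$ and $e'$ are weak identities of a $1$-cell, cancellation gives
$e\simeq e\ast_1e'\simeq e'$. Conversely, a $2$-cell equivalent to a weak identity
is one. Weak identities of $1$-cells are stable under $\ast_0$, since an
attachment of $e\ast_0e'$ is the composite of an attachment of $e$ and one of
$e'$. When $K=\Gamma^+$, their existence and their preservation can therefore be
checked on the edges of $\Gamma$.
\end{paragr}

\subsection{Weak categories and homotopy algebras}

We use the language of $\infty$-categories~\cite{HTT} and we write $\cS$ for the
$\infty$-category of spaces. Localizations of large categories are taken in a
larger universe.

\begin{paragr}\label{par:weak}
A $0$-fold Segal space is a space. For $m\geq1$, an \emph{$m$-fold Segal space} is
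a simplicial object $Z$ in $(m-1)$-fold Segal spaces satisfying the Segal
condition and such that $Z_0$ is constant. It has a space of objects $Z_0$ and
hom-objects $Z(x,y)$. The complete $m$-fold Segal spaces form the
$\infty$-category $\Cat{\infty,m}$ of \emph{$(\infty,m)$-categories}. The
\emph{weak $m$-categories} are those whose $m$-fold iterated hom-spaces are sets.
They form a full subcategory $\Cat{m,m}$; see~\cite{Haugseng} for the comparison
with other definitions. We let $\cV_m$, for $m\geq0$, denote either of these two
sequences of $\infty$-categories.

We shall use the completion theorem in the following form
(see~\cite[Section~1.2]{LurieGoodwillie} and~\cite{AF}). The $\infty$-category of
$m$-fold Segal spaces $Z$ with a set of objects and with hom-objects in
$\cV_{m-1}$ is equivalent to that of pairs formed by an object $X$ of $\cV_m$ and
a map from a set $Z_0$ to $X_0$ which is surjective on components. Here $X$ is the
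completion of $Z$, and
\[
  Z_p=X_p\times_{X_0^{p+1}}Z_0^{p+1}.
\]
\end{paragr}

\begin{paragr}\label{par:segal}
A map of simplicial spaces is a \emph{Segal equivalence} if it induces an
equivalence on mapping spaces into every Segal space. These maps are stable under
finite products~\cite[Theorem~7.1]{Rezk}. A categorical equivalence of simplicial
sets which is bijective on vertices is a Segal equivalence of discrete simplicial
spaces. Indeed, the Segal space generated by a simplicial set $Y$ has $Y_0$ as
space of objects, and it has the same mapping spaces as its completion, which is
the $\infty$-category presented by $Y$~\cite{Rezk,JT}.
\end{paragr}

\begin{paragr}\label{par:varieties}
By a \emph{variety} we mean the category $\A$ of algebras of a many-sorted
finitary algebraic theory. Let $\A_{\mathrm f}$ be the full subcategory of
finitely generated free algebras. If $\cV$ is an $\infty$-category with finite
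products, we write $\A(\cV)$ for the $\infty$-category of functors
$\A_{\mathrm f}\op\to\cV$ preserving finite products. We shall use the following
facts, for which we refer to~\cite[Sections~5.5.8 and~5.5.9, and
Proposition~4.2.4.4]{HTT}. The last one is due to Badzioch~\cite{Badzioch} and
Bergner~\cite{BergnerRigid}.
\begin{itemize}
\item The $\infty$-category $\A(\cS)$ is presentable. Its limits and sifted
colimits are computed sort by sort. Its discrete objects form $\A$, and its free
object on a sorted set is the usual free algebra.
\item A functor on $\A(\cS)$ which preserves sifted colimits is determined by its
restriction to $\A_{\mathrm f}$.
\item The $\infty$-category $\A(\cS)$ is the localization of the category of
simplicial objects of $\A$ at the sortwise weak equivalences. The same holds for
diagrams indexed by a small category.
\end{itemize}
In particular, constructions on simplicial algebras which preserve weak
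equivalences, and natural transformations between them, descend to $\A(\cS)$.
\end{paragr}

\section{Strict categories from flag operads}\label{sec:flag}

This section contains our main tool: over a flag operad, a weak internal category
with a free algebra of objects is the same thing as a strict one.

\subsection{Flag operads}

\begin{paragr}
By an \emph{operad} we mean a coloured operad in sets, without nullary
operations, on which the symmetric groups act freely. We use it in the following
unordered form. There is a set of \emph{shapes}. A shape $c$ has a colour and a
nonempty finite set $|c|$ of coloured \emph{slots}. Substituting shapes $e_h$ of
the right colours into the slots $h$ of $c$ gives a shape whose set of slots is
$\coprod_h|e_h|$, and this substitution is associative and unital. The free
algebra $\cO\fr S$ of an operad $\cO$ on a coloured set $S$ consists of the shapes
with slots labelled by elements of $S$.

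For example, $\cP_\Gamma$ is such an operad, whose slots are the faces.
\end{paragr}

\begin{definition}[flag operads]
A \emph{context} in a shape $d$ consists of a shape $c$, a subset $H\subset|c|$ of
\emph{holes} and shapes $(e_h)_{h\in H}$, called \emph{fillers}, whose
substitution into $c$ gives $d$. An \emph{occurrence} is a context with one hole.

Each hole $h$ of a context defines an occurrence, obtained by substituting the
other fillers. These occurrences are distinct, since they cover disjoint nonempty
subsets $|e_h|$ of $|d|$. Two occurrences are \emph{independent} if they are
defined by two different holes of one context.

The operad is \emph{flag} if, for every shape $d$, each set of pairwise
independent occurrences in $d$ is the set of occurrences of exactly one context.
\end{definition}

The trivial operad, which has one colour and one shape and whose algebras are the
sets, is clearly flag. In the rest of this section, we fix a flag operad $\cO$,
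with variety of algebras $\A$, and a free algebra $F=\cO\fr S$.

\subsection{Residuals}

\begin{paragr}
Let $R$ be a set of \emph{rules}, each rule $\rho$ having a source $\rho^-$ and a
target $\rho^+$, which are elements of $F$ of the same colour. A \emph{multistep}
is an element $c$ of $\cO\fr{S\amalg R}$. Its \emph{holes} are the slots labelled
by rules. Its source $c^-$ and its target $c^+$ are the elements of $F$ obtained
by filling each hole with the source, respectively the target, of its rule. A
\emph{step} is a multistep with one hole.

By filling some of its holes with sources or targets, a multistep with $k$ holes
defines a $k$-dimensional cube, whose edges are steps. The \emph{steps of $c$} are
the $k$ edges obtained by filling all the holes but one with sources. They are
distinct, and two steps are \emph{independent} if they are two different steps of
one multistep.

A multistep with source $a$ amounts to a context in the shape of $a$ together
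with, for each hole, a rule whose source is the filler, labelled as in $a$. The
flag condition thus gives:
\begin{equation}\tag{$*$}\label{eq:flag}
\parbox{0.85\textwidth}{\emph{every set of pairwise independent steps with source
$a$ is finite, and is the set of steps of exactly one multistep with source $a$.}}
\end{equation}
In particular, two independent steps $u$ and $v$ span a unique square. The edge of
this square opposite to $u$ is the \emph{residual} $u/v$. Its source is $v^+$.
\end{paragr}

\begin{lemma}\label{lem:cube}
Let $u$ and $u'$ be steps which are both independent of a step $v$.
\begin{enumerate}
\item If $u/v=u'/v$, then $u=u'$.
\item If $u/v$ and $u'/v$ are independent, then $u$, $u'$ and $v$ are the steps of
a multistep with three holes.
\end{enumerate}
\end{lemma}

\begin{proof}
Property~\eqref{eq:flag} holds for any set of rules, so we may adjoin to $R$ a
reversed copy of each rule. Reversing the rule of $v$ gives a step $\bar v$ with
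source $v^+$. Reversing the same rule in the square of $u$ and $v$ gives the
square of $u/v$ and $\bar v$. By uniqueness of the latter, $u/v$ determines $u$,
which proves~(a). In~(b), the steps $u/v$, $u'/v$ and $\bar v$ are pairwise
independent and hence span a cube, which contains the two squares just described.
Reversing back the rule of $\bar v$ gives the required multistep.
\end{proof}

\begin{paragr}
Let $\HH$ be the category whose objects are the elements of $F$, generated by the
steps subject to the relations
\[
  u\cdot(v/u)=v\cdot(u/v)\qquad\text{for $u$ and $v$ independent.}
\]
These relations preserve the length of paths, so that morphisms have a length. All
the monotone paths across the cube of a multistep $c$ define the same morphism
$[c]:c^-\to c^+$. For a morphism $g$, we write $\In(g)$ for the set of steps $u$
such that $g=ug'$ for some $g'$.
\end{paragr}

\begin{lemma}\label{lem:initial}
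Let $g$ be a morphism of $\HH$ with source $a$. The steps in $\In(g)$ are pairwise
independent. If $c$ is a multistep with source $a$, then $g=[c]g'$ for some $g'$
if and only if the steps of $c$ belong to $\In(g)$, and $g'$ is then unique.
\end{lemma}

\begin{proof}
For a path of steps $w$ and a step $u$ with the same source, we partially define a
path $w\backslash u$ by induction. If $w=vw'$, where $v$ is a step, we set
\[
  w\backslash u=
  \begin{cases}
    w' & \text{if $u=v$,}\\
    (v/u)\cdot\bigl(w'\backslash(u/v)\bigr) &
    \text{if $u,v$ are independent and $w'\backslash(u/v)$ is defined.}
  \end{cases}
\]
In all other cases $w\backslash u$ is undefined. When it is defined, we have
$w=u\cdot(w\backslash u)$ in $\HH$.

Let $w_1$ and $w_2$ be paths which differ by one relation, and suppose that
$w_1\backslash u$ is defined. We claim that $w_2\backslash u$ is defined and equal
to it in $\HH$. By induction, we may assume that the relation is applied at the
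beginning:
\[
  w_1=v\cdot(v'/v)\cdot r,\qquad w_2=v'\cdot(v/v')\cdot r.
\]
If $u=v$, both results are $(v'/v)\cdot r$, and the case $u=v'$ is similar.
Otherwise $u$ is independent of $v$, and $u/v\neq v'/v$ by
Lemma~\ref{lem:cube}(a). So $u/v$ is independent of $v'/v$, and $u,v,v'$ span a
cube by Lemma~\ref{lem:cube}(b). Let $u''$ be the edge of this cube obtained by
filling the holes of $v$ and $v'$ with targets. Then $w_1\backslash u$ and
$w_2\backslash u$ are the two paths across the face opposite to the square of $v$
and $v'$, followed by $r\backslash u''$. This proves the claim.

The operation thus descends to $\HH$, and $g=ug'$ if and only if $g\backslash u$
is defined and equal to~$g'$. In particular, steps can be cancelled on the left,
which gives the uniqueness assertion. If $u\neq v$ are in $\In(g)$, representing
$g$ by a path beginning with $v$ shows that $u$ and $v$ are independent and that
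$u/v\in\In(g\backslash v)$.

Suppose now that the steps of $c$ are in $\In(g)$, and let $v$ be one of them.
Filling its hole with the target gives a multistep whose steps are the residuals
$u/v$ of the other steps of $c$. These belong to $\In(g\backslash v)$, and $g$
factors through $[c]$ by induction on the number of holes. The converse holds
because every step of $c$ belongs to $\In([c])$.
\end{proof}

\subsection{Free internal categories}

\begin{paragr}\label{par:Y}
Let $Y$ be the simplicial $\cO$-algebra obtained from the constant one $F$ by
freely adjoining an edge from $\rho^-$ to $\rho^+$ for each rule $\rho$:
\[
  Y=F\amalg_{\cO\fr{R\times\partial\Delta^1}}\cO\fr{R\times\Delta^1}.
\]
Since $\Delta^1$ has $p$ nonconstant $p$-simplices, we have
$Y_p=\cO\fr{S\amalg(R\times\{1,\dots,p\})}$. In each degree the pushout is a
coproduct of free algebras, so that it is also a pushout of simplicial objects
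of~$\A(\cS)$.

Concretely, a $p$-simplex of $Y$ is a multistep together with a map from its holes
to $\{1,\dots,p\}$, giving the time at which each rule is applied. It is
nondegenerate if and only if this map is surjective. The assignment $c\mapsto[c]$
defines a simplicial map from $Y$ to the nerve $N\HH$. We write $hY$ for the
fundamental category of $Y$.
\end{paragr}

\begin{proposition}\label{prop:free}
The map $Y\to N(hY)$ is a categorical equivalence.
\end{proposition}

\begin{proof}
We have to show that the mapping spaces of the $\infty$-category presented by $Y$
are discrete. Fix a vertex $b$ and consider the right fibration
\[
  Y_{/b}=Y\times_{N\HH}N(\HH/b)\to Y,
\]
whose fibre over $a$ is the set $\HH(a,b)$. It suffices to prove that the
inclusion of the vertex $1_b$ into $Y_{/b}$ is right anodyne. Indeed, by the
straightening theorem~\cite[Theorem~2.2.1.2]{HTT}, this fibration then classifies
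the presheaf represented by $b$.

The vertices of $Y_{/b}$ are the morphisms of $\HH$ with target $b$. Let $Y^\ell$
be the simplicial subset spanned by those of length at most $\ell$, so that
$Y^0=\{1_b\}$. Let $g$ be a vertex of length $\ell>0$. A nondegenerate
$p$-simplex with first vertex $g$ consists of a factorization $g=[c]g'$ and a
surjection from the holes of $c$ to $\{1,\dots,p\}$. By Lemma~\ref{lem:initial}
and~\eqref{eq:flag}, these simplices correspond bijectively to the chains
\[
  \varnothing\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_p\subset\In(g).
\]
Their other vertices have length less than $\ell$.

Let $I_g$ be the nerve of the poset of subsets of $\In(g)$, and $J_g$ that of the
poset of nonempty subsets. The cube spanned by $\In(g)$ defines a map
$I_g\to Y^\ell$ sending $J_g$ into $Y^{\ell-1}$. By the above description,
$Y^{\ell-1}\subset Y^\ell$ is a pushout of the sum of the inclusions
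$J_g\subset I_g$. The two posets have the same greatest element, so that each of
these inclusions is cofinal, and hence right
anodyne~\cite[Proposition~4.1.1.3]{HTT}. The result follows.
\end{proof}

\subsection{A rectification result}

\begin{paragr}
For any variety $\A$ and any algebra $F$, we write $\A^F$ for the category of
categories internal to $\A$ with algebra of objects $F$, and of internal functors
which are the identity on $F$. It is a variety, with one sort $D(a,b)$ for each
pair of elements of $F$ of the same sort.

Let $\cE$ be the $\infty$-category of simplicial objects of $\A(\cS)$ under the
constant object $F$. We write $\Seg_F(\A)$ for the full subcategory of those $Z$
which satisfy the Segal condition and for which $F\to Z_0$ is an equivalence. The
nerve of internal categories, given by
\[
  (ND)_p=\coprod_{a_0,\dots,a_p}D(a_0,a_1)\times\dots\times D(a_{p-1},a_p),
\]
preserves weak equivalences of simplicial algebras. It thus induces a functor
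$N:\A^F(\cS)\to\cE$. By the formula, this functor is conservative, preserves
sifted colimits and takes its values in $\Seg_F(\A)$.
\end{paragr}

\begin{theorem}\label{thm:rect}
If $\A$ is the variety of algebras over a flag operad and $F$ is free, then
\[
  N:\A^F(\cS)\to\Seg_F(\A)
\]
is an equivalence of $\infty$-categories.
\end{theorem}

\begin{proof}
Let $T$ be the free object of $\A^F$ on a finite set $R$ of arrows
$\rho:\rho^-\to\rho^+$, and let $Y$ be as in paragraph~\ref{par:Y}. The functor
$h$ is left adjoint to the nerve and preserves finite products, so that $hY=T$. By
Proposition~\ref{prop:free} and paragraph~\ref{par:segal}, the morphism $Y\to NT$
is a Segal equivalence in each colour.

View simplicial objects of $\A(\cS)$ as functors from $\A_{\mathrm f}\op$ to
simplicial spaces. Each component of $Y\to NT$ is a finite product of Segal
equivalences, hence a Segal equivalence. Each value of an object $Z$ of
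$\Seg_F(\A)$ is a Segal space. Therefore
\[
  \Map_\cE(NT,Z)\simeq\Map_\cE(Y,Z)\simeq\prod_{\rho\in R}Z(\rho^-,\rho^+),
\]
the composite being evaluation at the generating arrows.

It follows that $T\mapsto\Map_\cE(NT,Z)$ sends finite coproducts to products, and
thus defines an object $UZ$ of $\A^F(\cS)$. The functors $D\mapsto\Map(D,UZ)$ and
$D\mapsto\Map_\cE(ND,Z)$ send sifted colimits to limits and agree on finitely
generated free algebras. They are thus equivalent, and $U$ is right adjoint to
$N$. The counit $NUZ\to Z$ induces on hom-spaces the above equivalences for $R$ a
singleton. By the Segal condition, it is an equivalence. Since $N$ is
conservative, so is the unit.
\end{proof}

\section{Calculus of pure diagrams}\label{sec:pure}

We fix a graph $\Gamma$.

\subsection{Simultaneous occurrences}

\begin{paragr}\label{par:blocks}
Consider a context in a pure diagram $d$. Each of its faces defines a
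\emph{block}, consisting of a set $B$ of faces of $d$ and two words $B^-$ and
$B^+$ of wires of $d$. For a hole, these are the faces and the boundary words of
the filler, and they depend only on the corresponding occurrence. Any other face
$\alpha$ gives the block $\{\alpha\}$, with words $\alpha^\pm$.

Since the fillers are pure, substitution does not identify distinct wires of the
context. Moreover, the letters of $B^-$ are exactly the wires consumed but not
produced in $B$, and dually for $B^+$. Finally, a run of the context expands to a
run of $d$ in which the faces of each block are consecutive. In particular, $B^-$
is a factor of some word $w_D$.
\end{paragr}

\begin{theorem}\label{thm:flag}
The operad $\cP_\Gamma$ is flag.
\end{theorem}

\begin{proof}
The occurrences of a context in $d$ determine its blocks, and which of them come
from holes. The context is recovered as the scheme whose faces are the blocks and
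whose boundary words are $d^\pm$. The filler of a block $B$ is recovered as the
scheme formed by the faces of $B$ and their wires, with boundary words $B^\pm$.
This proves uniqueness.

Consider now a set of pairwise independent occurrences in $d$. Their blocks are
disjoint. Add a block $\{\alpha\}$ for each face $\alpha$ that they do not cover.
Since any face of a context can be declared to be a hole, we get a partition of
the faces of $d$ into pairwise independent blocks. By paragraph~\ref{par:blocks},
these blocks are the faces of a scheme $c$ with $c^\pm=d^\pm$, and substituting
the fillers into $c$ gives $d$. It remains to show that $c$ has a run.

Suppose that some of the blocks, but not all, have been executed successively from
$d^-$. Their union $D$ is a down-set, and the word obtained is $w_D$. It suffices
to find a remaining block $B$ such that $B^-$ is a factor of $w_D$. Suppose that
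there is none.

Add to the remaining blocks a symbol $\infty$, and set $\infty^-=d^+$. Every letter
of $w_D$ then occurs in exactly one of the words $B^-$. Cut $w_D$ into maximal
\emph{segments}, each of which is a factor of some $B^-$. We say that such a
segment is \emph{open on the left} if it is not a prefix of $B^-$, and \emph{open
on the right} if it is not a suffix.

Every segment is open on at least one side. For $B\neq\infty$, this is our
assumption. If $d^+$ were a segment, Lemma~\ref{lem:runs}(c) would give $w_D=d^+$,
whereas a minimal face outside $D$ consumes a letter of $w_D$. By the same lemma,
the first segment is not open on the left and the last one is not open on the
right. Take the first segment which is open on the left. It has a predecessor,
which is open on the right. We thus get a factor $xy$ of $w_D$, and blocks $B$ and
$B'$, each remaining or equal to $\infty$, such that
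\[
  \text{$xy'$ is a factor of $B^-$ with $y'\neq y$,}\qquad
  \text{$x'y$ is a factor of $B'^-$ with $x'\neq x$.}
\]

By Lemma~\ref{lem:runs}(c), the wires $y$ and $y'$ are comparable. Since $y'$ is
not consumed in $D$, Lemma~\ref{lem:runs}(b) excludes $y'\prec y$. Hence
$y\prec y'$ and, symmetrically, $x\prec x'$. In particular $x$ and $y$ are consumed
by some faces, so that neither $B$ nor $B'$ is $\infty$.

If $B=B'$, then $y$ and $y'$ are letters of one word $w_{D'}$, which contradicts
$y\prec y'$ by Lemma~\ref{lem:runs}(b). If $B\neq B'$, then $y\prec y'$ shows that
a face of $B'$ is smaller than a face of $B$, and $x\prec x'$ shows that a face of
$B$ is smaller than a face of $B'$. But $B$ and $B'$ are independent, so that in
some run of $d$ one of them entirely precedes the other. This contradiction ends
the proof.
\end{proof}

\begin{remarks}\
\begin{itemize}
\item Disjoint occurrences need not be independent. In the diagram
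$(\alpha\ast_1\beta)\ast_0(\gamma\ast_1\delta)$, there are occurrences of
$\alpha\ast_0\delta$ and of $\beta\ast_0\gamma$, but no context contains both. This
configuration is due to Forest~\cite{Forest}.
\item Purity is essential. Consider two faces $\alpha$ and $\beta$ separated by a
whisker $f$. The occurrences of $\alpha\ast_0f$ and $f\ast_0\beta$ come from two
different contexts, according to which hole lies first on the wire $f$.
\end{itemize}
\end{remarks}

\subsection{Recovering the identities}

\begin{paragr}
Let $A$ be an object of $\PP_\Gamma(\cV_m)$ and let $w$ be an edge of $\Gamma$. As
in Definition~\ref{def:units}, a \emph{weak identity} of $w$ is a point $e$ of
$A(w,w)$ such that $e\ast_1e\simeq e$ and all the attachments of $e$ are
equivalences. It is unique up to homotopy. We say that $A$ is \emph{weakly unital}
if each edge has a weak identity.
\end{paragr}

\begin{proposition}\label{prop:units}
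The functor $\QQ_\Gamma(\cV_m)\to\PP_\Gamma(\cV_m)$ is an equivalence onto the
subcategory of weakly unital algebras and of morphisms preserving weak identities.
\end{proposition}

\begin{proof}
We omit $\Gamma$ from the notation. We may replace $\cV_m$ by the
$\infty$-category $\cV$ of all presheaves of spaces on $\Delta^m$, the $m$-th power
of the simplex category. Algebras in $\cV$ are diagrams of algebras in $\cS$. Let
$\PP^e$ be the variety of $\cP$-algebras $A$ endowed with an idempotent element
$e_w$ of $A(w,w)$ for each edge $w$. Our functor factors through the functor
$r:\QQ\to\PP^e$ which takes for $e_w$ the identity of $w$.

\emph{Step 1.} Let $A$ be in $\PP^e$. For a path $f$, let $e_f$ be the horizontal
composite of the $e_w$ along $f$. Let $\kappa A(f,g)$ be the image of the
idempotent map
\[
  \varepsilon:A(f,g)\to A(f,g),\qquad a\mapsto e_f\ast_1a\ast_1e_g,
\]
which is a composite of attachments. The compositions $\ast_0$ and $\ast_1$ make
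$\kappa A$ an object of $\QQ$, with identities $e_f$.

The inclusion $\iota:r\kappa A\to A$ is a morphism of $\PP^e$. Indeed, the
composite in $\kappa A$ of a pure diagram along a run is the composite in $A$ of
the same diagram, with some faces $e_w$ inserted on its wires. Each wire touches a
face labelled by an element of $\kappa A$, which absorbs them.

We have $\kappa r=1$, and $\kappa\iota$ and $\iota r$ are identities. Since
$\kappa A(f,g)$ is a natural retract of $A(f,g)$, the functor $\kappa$ preserves
weak equivalences of simplicial algebras. Hence $r:\QQ(\cV)\to\PP^e(\cV)$ is fully
faithful, with right adjoint $\kappa$. Its image consists of the algebras in which
the maps $\varepsilon$ are equivalences. These are the algebras in which all the
$e_w$ are weak identities.

\emph{Step 2.} The functor $A\mapsto(A(w,w))_w$ from $\PP(\cS)$ to families of
semigroups in $\cS$ has a left adjoint $j$. If $G$ is such a family and $S$ is a
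coloured set, we claim that
\[
  (jG\amalg\cP\fr S)(f,g)\simeq\coprod_d\
  \prod_{\text{whiskers }x}G_x\ \times\prod_{\text{other wires }x}(1\amalg G_x).
\]
Here $d$ ranges over the plane diagrams of type $(f,g)$, pure or not, with faces
labelled by $S$, and $G_x$ is the semigroup indexed by the label of $x$. Both sides
preserve sifted colimits in $G$, so we may assume that $G$ is finitely generated
and free. The left-hand side then consists of the pure diagrams with faces labelled
by $S$ or by generators of $G$. Erasing the faces of the second kind, and recording
the word that they formed on each wire, gives the required bijection, naturally in
$G$.

Set $E=j(1)$, where $1$ is the terminal family. By the formula,
$E\amalg\cP\fr S$ is discrete, so that it is the free object of $\PP^e$ on $S$. For
$S$ finite, these objects are compact projective generators of $\PP(\cS)_{E/}$.
By~\cite[Proposition~5.5.8.22]{HTT}, we get $\PP^e(\cS)\simeq\PP(\cS)_{E/}$, and
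hence $\PP^e(\cV)\simeq\PP(\cV)_{E/}$.

\emph{Step 3.} The functor $\PP^e(\cV)\to\PP(\cV)$ is thus a left fibration. Its
fibre over $A$ is the product over $w$ of the spaces of morphisms of semigroups
$1\to A(w,w)$.

Suppose that $A$ is weakly unital. Multiplication on either side by a weak identity
is an idempotent equivalence of $A(w,w)$, and is therefore homotopic to the
identity. In other words, a weak identity is a quasi-unit.
By~\cite[Section~5.4.3]{HA}, monoids in $\cV$ are equivalent to semigroups with a
quasi-unit, with the morphisms preserving quasi-units. As $1$ is the initial
monoid, the part of the fibre where all the $e_w$ are weak identities is
contractible. Thus a weakly unital algebra has a contractible space of lifts to the
image of $r$. The space of lifts of a morphism between two such algebras is
contractible if it preserves weak identities, and is empty otherwise.
\end{proof}

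\section{Comparison with weak categories}\label{sec:comparison}

\subsection{Aspherical functors}

\begin{paragr}
We say that a functor of $\infty$-categories $p:\cC\to\cD$ is \emph{aspherical} if,
for every $k\geq0$, the fibres of $\Fun([k],\cC)\to\Fun([k],\cD)$ are weakly
contractible. Aspherical functors are stable under pullback, and they are
essentially surjective on objects and on arrows. We say that a functor is a
\emph{localization} if it exhibits its target as the localization of its source at
the arrows that it inverts. The following criterion goes back to
Hinich~\cite{Hinich}.
\end{paragr}

\begin{lemma}\label{lem:loc}
A finite composite of aspherical functors is a localization.
\end{lemma}

\begin{proof}
Let $p:\cC\to\cD$ be aspherical and let $W_p$ be the class of arrows that it
inverts. Let $\Fun([k],\cC)^{W_p}$ be the subcategory of natural transformations
with components in $W_p$. By Mazel-Gee's theorem~\cite{MG}, $\cC[W_p^{-1}]$ is the
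$\infty$-category generated by the simplicial space
$[k]\mapsto|\Fun([k],\cC)^{W_p}|$. The functor from $\Fun([k],\cC)^{W_p}$ to the
space $\Map([k],\cD)$ has weakly contractible fibres. This simplicial space is
therefore the complete Segal space of $\cD$, and $p$ is a localization.

Let now $q$ be a localization with source $\cD$. As $p$ is essentially surjective
on arrows, a functor on $\cC$ inverts $W_{qp}$ if and only if it comes from a
functor on $\cD$ which inverts $W_q$. So the composite of $p$ and $q$ is a
localization, and we conclude by induction.
\end{proof}

\subsection{Strictifying one composition}

\begin{paragr}
A \emph{family of varieties} indexed by a category $\B$ is a functor from $\B$ to
many-sorted algebraic theories. It gives a variety $\A_b$ for each object $b$ and,
for each $\varphi:b\to b'$, a map on sorts and a restriction functor
$\varphi^*:\A_{b'}\to\A_b$. We write $\int_\B\A_b(\cV)$ for the associated
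cartesian fibration, whose objects are the pairs $(b,X)$ with $X$ in $\A_b(\cV)$.

Let $\B'$ be the category of pairs $(b,F)$, where $F$ is a free algebra of $\A_b$.
Its morphisms consist of $\varphi:b\to b'$ and an arbitrary homomorphism
$\psi:F\to\varphi^*F'$. The varieties $\A_b^F$ form a family indexed by $\B'$, the
restriction of $D$ along $(\varphi,\psi)$ having hom-sets $D(\psi a,\psi a')$. For
$m\geq1$, the nerve followed by completion defines a functor
\[
  L:\int_{\B'}\A_b^F(\cV_{m-1})\to\int_\B\A_b(\cV_m).
\]
\end{paragr}

\begin{proposition}\label{prop:step}
The functor $L$ is aspherical in each of the following cases:
\begin{enumerate}
\item every $\A_b$ is the variety of algebras over a flag operad;
\item $m=1$ and $\cV_0$ is the category of sets.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the $\infty$-category of pairs $(b,Z)$, where $Z$ is an $\A_b$-algebra in
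$m$-fold Segal spaces with hom-objects in $\cV_{m-1}$, such that $Z_0$ is a
discrete free algebra. It is a cartesian fibration over $\B'$, cartesian arrows
being given by restriction along $\varphi$ and pullback along $\psi$. The nerve is
a functor from the source of $L$ to this $\infty$-category, and it preserves
cartesian arrows. It is an equivalence on each fibre. In case~(a), this follows
from Theorem~\ref{thm:rect} by passing to $(m-1)$-fold simplicial objects. In
case~(b), it is the usual description of internal categories by their nerves.

By paragraph~\ref{par:weak}, the source of $L$ is therefore equivalent to the
$\infty$-category of triples $(b,X,F\to X_0)$. Here $X$ is in $\A_b(\cV_m)$, $F$ is
a free algebra, and $F\to X_0$ is a morphism of $\A_b(\cS)$ which is surjective on
components in each sort. The functor $L$ forgets $F$.

Fix a chain $(b^0,X^0)\to\dots\to(b^k,X^k)$. Its lifts are the chains of free
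algebras $F^0\to\dots\to F^k$ over $b^0\to\dots\to b^k$, endowed with compatible
surjections $F^i\to X^i_0$. A lift exists: having chosen $F^i$, take as generators
of $F^{i+1}$ a copy of the generators of $F^i$ and one element for each component
of each sort of $X_0^{i+1}$. Two lifts have a coproduct, computed term by term,
since coproducts of free algebras are free. A nonempty $\infty$-category with
binary coproducts is weakly contractible, whence the result.
\end{proof}

\subsection{Strictification with weak units}

\begin{paragr}\label{par:tower}
Let $n\geq3$ and set $\cC_0=\cV_n$. We apply Proposition~\ref{prop:step}(a) three
times.
\begin{itemize}
\item For the trivial operad, we get an aspherical functor $\cC_1\to\cC_0$, where
$\cC_1$ consists of the pairs formed by a set $O$ and an object of
$\QQ_{\Gamma_O}(\cV_{n-1})$. Let $\cD_1$ be defined in the same way with
$\PP_{\Gamma_O}$.
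\item The operads $\cP_{\Gamma_O}$ are flag by Theorem~\ref{thm:flag}. Their free
algebras are the free semicategories $\Gamma^+$, and the categories internal to
$\PP_{\Gamma_O}$ with algebra of objects $\Gamma^+$ form $\QQ_\Gamma$. We get an
aspherical functor $\cC_2\to\cD_1$, where $\cC_2$ consists of the pairs formed by a
free semicategory $\Gamma^+$ and an object of $\QQ_\Gamma(\cV_{n-2})$. Let $\cD_2$
be defined in the same way with~$\PP_\Gamma$.
\item The operads $\cP_\Gamma$ are flag by the same theorem. We get an aspherical
functor $\cC_3\to\cD_2$, where $\cC_3$ consists of the triples formed by
$\Gamma^+$, a free $\cP_\Gamma$-algebra $F$ and an object of
$\PP_\Gamma^F(\cV_{n-3})$.
\end{itemize}
The forgetful functors $\cC_1\to\cD_1$ and $\cC_2\to\cD_2$ are morphisms of
cartesian fibrations. By Proposition~\ref{prop:units}, they are equivalences onto
the subcategories of weakly unital algebras and of morphisms preserving weak
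identities. We define subcategories of $\cC_2$ and $\cC_3$ by
\[
  \cC_2^u=\cC_2\times_{\cD_1}\cC_1,\qquad
  \cC_3^u=\cC_3\times_{\cD_2}\cC_2^u,
\]
and we obtain a sequence of aspherical functors
\[
  \cC_3^u\to\cC_2^u\to\cC_1\to\cV_n.
\]
\end{paragr}

\begin{paragr}
Take $\cV_n=\Cat{\infty,n}$, and let $\mathbf V_n$ be the category of categories
strictly enriched in $(n-3)$-fold simplicial objects in simplicial sets. In
particular, $\mathbf V_3$ is the category of simplicial categories. Consider a pure
$2$-category with values in $\mathbf V_n$ whose semicategory of $1$-cells and whose
algebra of $2$-cells are free, and whose hom-objects between $2$-cells represent
$(\infty,n-3)$-categories. It defines an object of $\cC_3$. We say that it
\emph{has weak units} if this object belongs to $\cC_3^u$, and that it
\emph{presents} the image of this object in $\Cat{\infty,n}$.
\end{paragr}

\begin{theorem}\label{thm:infty}
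For $n\geq3$, every $(\infty,n)$-category is presented by a pure $2$-category with
values in $\mathbf V_n$ which has weak units. In this model, the compositions
$\ast_0$, $\ast_1$ and $\ast_2$ are strictly associative and satisfy the
interchange laws strictly.
\end{theorem}

\begin{proof}
Since aspherical functors are essentially surjective, the given
$(\infty,n)$-category comes from an object $(\Gamma^+,F,D)$ of $\cC_3^u$. Here $D$
is an $(n-3)$-fold simplicial object of $\PP_\Gamma^F(\cS)$. By
paragraph~\ref{par:varieties}, it is represented by a strict diagram of simplicial
objects of $\PP_\Gamma^F$. Such a diagram is a $\cP_\Gamma$-algebra in
$\mathbf V_n$ with algebra of objects $F$.
\end{proof}

\begin{paragr}\label{par:cellular}
From now on, $n=4$ and $\cV_m=\Cat{m,m}$. We say that a pure $4$-category is
\emph{cellular} if its $1$-cells form a free semicategory $\Gamma^+$, its $2$-cells
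form a free $\cP_\Gamma$-algebra $F$, and its $3$-cells form a free object of
$\PP_\Gamma^F$. Proposition~\ref{prop:step}(b) gives a fourth aspherical functor
$\cC_4\to\cC_3$, where $\cC_4$ is the ordinary category of cellular pure
$4$-categories. We set $\cC_4^u=\cC_4\times_{\cC_3}\cC_3^u$, and we write
\[
  \mathbb L:\cC_4^u\to\Cat{4,4}
\]
for the composite of our four aspherical functors.
\end{paragr}

\begin{lemma}\label{lem:unwind}
The category $\cC_4^u$ is the full subcategory of cellular objects of $\Snu$. The
morphisms inverted by $\mathbb L$ are the equivalences.
\end{lemma}

\begin{proof}
Let $C$ be cellular. Its image in $\cD_2$ is the family of the weak $2$-categories
defined by the $C(f,g)$. By paragraph~\ref{par:unique_units}, this image belongs to
$\cC_2$ if and only if every $1$-cell of $C$ has a weak identity.

In this case, the image of $C$ in $\cD_1$ is a semicategory whose hom-objects are
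weak $3$-categories $X(x,y)$. Up to equivalence, the objects of $X(x,y)$ are the
$1$-cells from $x$ to $y$. Its hom-objects are the $C(f,g)$ and its identities are
the weak identities. Composition with a $1$-cell $i$ is given on objects by
$f\mapsto if$, and on hom-objects by horizontal composition with a weak identity of
$i$. A functor of weak $3$-categories is an equivalence if and only if it is
essentially surjective and is an equivalence on hom-objects. The weak identities of
this semicategory are thus the weak identities of objects of
Definition~\ref{def:units}. This identifies the objects and the morphisms of
$\cC_4^u$.

Finally, the objects of $\mathbb LC$ are, up to equivalence, those of $C$, and its
hom-objects are the $X(x,y)$. The same criterion, applied twice, gives the last
assertion.
\end{proof}

\begin{theorem}\label{thm:main}
The functor $\mathbb L$ induces an equivalence of $\infty$-categories
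\[
  \Snu[W^{-1}]\simeq\Cat{4,4}.
\]
In particular, every weak $4$-category is equivalent to a pure $4$-category with
weak units.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:loc} and~\ref{lem:unwind}, we have
$\cC_4^u[W^{-1}]\simeq\Cat{4,4}$. It remains to remove the cellularity condition.

Let $C$ be a pure $4$-category. Pull it back along the counit from the free
semicategory on its graph of $1$-cells. Pull back the result along the counit from
the free algebra on its $2$-cells, and then along the counit from the free algebra
on the $3$-cells. We get a cellular object $QC$, functorially in $C$, and a natural
morphism $\pi:QC\to C$. This morphism is bijective on objects and surjective on
$1$-cells, and each $QC(f,g)\to C(\pi f,\pi g)$ is a biequivalence which is
surjective on objects.

Suppose that $C$ has weak units. A lift to $QC(f,f)$ of a weak identity of $\pi f$
is a weak identity of~$f$. By uniqueness up to equivalence, $\pi$ preserves and
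reflects weak identities of $1$-cells. Going through Definition~\ref{def:units}, we
see that it therefore preserves and reflects equivalence of $1$-cells, weak
identities of objects, and equivalence of objects. Hence $Q$ is a functor from
$\Snu$ to $\cC_4^u$ which preserves equivalences, and $\pi$ is a natural
equivalence. The inclusion of $\cC_4^u$ into $\Snu$ thus induces an equivalence of
localizations.
\end{proof}

\begin{paragr}
We call an object $C$ of $\Snu$ a \emph{$4$-groupoid with weak units} if all its
cells of positive dimension become invertible in $\mathbb LQC$. Let
$\inj\subset\Delta$ be the subcategory of injections. Taking nerves with respect to
the four compositions associates to a pure $4$-category $C$ a presheaf of sets
$\mathbf NC$ on $\inj\times\inj\times\Delta\times\Delta$. Its homotopy colimit is
the \emph{geometric realization} of $C$.
\end{paragr}

\begin{corollary}
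The localization of the category of $4$-groupoids with weak units at the
equivalences is equivalent to the $\infty$-category of homotopy $4$-types. Every
homotopy $4$-type is the geometric realization of a $4$-groupoid with weak units.
\end{corollary}

\begin{proof}
The weak $4$-categories whose cells are all invertible are the constant $4$-fold
Segal spaces on $4$-types. The first assertion follows by pulling back our
aspherical functors to this full subcategory and repeating the proof of the
theorem.

For the second one, let $X$ be a $4$-type and choose a cellular $C$ such that
$\mathbb LC\simeq X$. For $0\leq k\leq4$, let $Z^k$ be the presheaf of spaces on
$\inj\times\inj\times\Delta\times\Delta$ obtained by taking $k$ times the nerve of
the image of $C$ in $\cC_k$. The completion maps give morphisms
\[
  \mathbf NC=Z^4\to Z^3\to Z^2\to Z^1\to Z^0,
\]
where $Z^0$ is constant with value $X$. Fix all the indices but the $k$-th one. By
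paragraph~\ref{par:weak}, $Z^k\to Z^{k-1}$ is then a sum of finite products of
fully faithful and essentially surjective maps of Segal spaces, restricted to
$\inj$ if $k\leq2$. Such maps induce equivalences on classifying spaces, and
$\inj\op\to\Delta\op$ is cofinal~\cite[Lemma~6.5.3.7]{HTT}. All the $Z^k$ thus have
the same colimit, which is $X$.
\end{proof}

\end{document}
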